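# Indecomposable surface bundles with prescribed signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur and Margalit constructed infinitely many fiber sum and section sum indecomposable $\Sigma_g$-bundles over $\Sigma_h$, all of signature zero. We construct such families with prescribed signature. For all $g\ge3$ and $h\ge2$ we realize every $\sigma\in4\mathbb Z$ with $|\sigma|\le (g-1)(h-1)/3$, a range that is optimal up to the constant. The monodromies are injective, and all finite covers are indecomposable as well. Over $\Sigma_2$ we realize signature $4n>0$ in every fiber genus $g\ge 6n+1$. The construction also settles 12 of the 19 pairs $(g,h)$ for which Baykur and Korkmaz left open the existence of a bundle with nonzero signature.

## 1. Introduction

Let $X$ be an oriented $\Sigma_g$-bundle over $\Sigma_h$ with $g\ge2$. If $X$ is a nontrivial fiber sum, then its monodromy $\pi_1\Sigma_h\to\operatorname{Mod}(\Sigma_g)$ has nontrivial kernel. If $X$ is a nontrivial section sum, then the monodromy fixes a curve [BM, §2]. We call $X$ *indecomposable* if it is neither kind of sum.

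### Previous results

Baykur and Margalit [BM] proved that for all $g\ge2$ and $h\ge1$ there are infinitely many indecomposable bundles with pairwise homotopy inequivalent total spaces. Their bundles have signature zero, as do the Torelli variants in [BM2]. They observe that for the known bundles of nonzero signature in [BD, EKKOS], it is unclear whether both kinds of indecomposability hold.

Other injective monodromies come from Leininger–Reid [LR] and from the purely pseudo-Anosov surface groups of Kent–Leininger [KL]. See [LMR] for vanishing results on the signatures of the latter. Injective monodromy with nonzero signature occurs in branched cover constructions of Atiyah–Kodaira type [GH, LP]. None of these constructions prescribes $g$, $h$ and the signature independently.

The signature $\sigma$ is divisible by $4$, and it vanishes if $g\le2$ or $h\le1$ [Me]. Kotschick [Ko] proved that $|\sigma|\le\chi/2$, where $\chi=4(g-1)(h-1)$. With no indecomposability requirement, the following existence results are known.

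* Baykur and Korkmaz [BK] obtain positive signature for $h=2$, $g\ge15$; for $h=3$, $g\ge9$; for $h=4$, $g\ge4$; and for $h\ge5$, $g\ge3$. This leaves 19 pairs $(g,h)$.
* Monden [Mo] obtains signature $4n$ over $\Sigma_2$ for $g\ge39|n|$.
* Bryan–Donagi [BD] and Monden [Mo] obtain signatures of roughly $\chi/6$ for large $g$ as $h\to\infty$.

### New results

Put
$$\theta_3=\tfrac16,\quad \theta_4=\tfrac13,\quad \theta_5=\theta_6=\tfrac12,\quad \theta_7=1,\quad \theta_g=\Big\lfloor \frac{g-2}6\Big\rfloor\ \ (g\ge8).$$

**Theorem A.** *Let $g\ge3$, $h\ge2$ and $n\in\mathbb Z$. Suppose that $|n|\le\theta_g(h-1)$, or that $h=2$ and $g\ge6|n|+1$. Then there are infinitely many $\Sigma_g$-bundles over $\Sigma_h$ of signature $4n$ with the following properties.*

1. *The monodromy is injective, and its image contains a pseudo-Anosov class.*
2. *The bundle is indecomposable. So is every connected finite cover of its total space, with the induced fibration.*
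3. *The total spaces are pairwise homotopy inequivalent, and no two monodromy groups have commensurable conjugates.*

The case $n=0$ contains the theorem of [BM] for all $(g,h)$ where the signature is not already known to vanish. Since $\theta_g\ge(g-1)/12$, Theorem A realizes every $\sigma\in4\mathbb Z$ with $|\sigma|\le\chi/12$. The constant $1/12$ improves to $1/6-o(1)$ as $g\to\infty$, uniformly in $h$. By Kotschick's inequality it cannot exceed $1/2$.

The following consequence is new even without indecomposability.

**Corollary B.** *Bundles of signature $4$ exist for $h=2$, $g\ge7$ and for $h=3$, $g\ge5$. In particular there is one with Euler characteristic $24$. Of the 19 pairs left by [BK], only $(3,2)$, $(4,2)$, $(5,2)$, $(6,2)$, $(3,3)$, $(4,3)$ and $(3,4)$ remain.*

We do not claim that the constants $\theta_g$ are sharp. For example, Theorem A gives no nonzero signature for $(g,h)=(3,5)$ or $(3,6)$, where [BK] has examples.

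### Method

We build bundles over spheres with three or four holes whose boundary monodromies are multitwists, and we glue them along matching boundaries. Cancelling singular fibers in this way goes back to [EKKOS], and related commutator constructions appear in [Mo, BK]. We then change the gluings by high powers of partial pseudo-Anosov classes, as in [LR]. Injectivity follows from a ping-pong argument with subsurface projections, in the style of [CLM]. The main new ingredient is an explicit supply of small pieces that match, carry signature, and satisfy the hypotheses of this argument.

## 2. A gluing theorem

Fix $S=\Sigma_g$ with $g\ge3$. Curves are essential simple closed curves up to isotopy, and $i(\cdot,\cdot)$ is geometric intersection number. A multicurve *cuts* a subsurface if it cannot be isotoped off it.

A *multitwist* $A$ is a product of nonzero powers of the Dehn twists about the curves of a nonempty multicurve $C$, called its *support*. A *marked multitwist* is a pair $(A,Y)$, where $Y$ is a component of $S\setminus C$. Its *graph* has a vertex for each component of $S\setminus C$, labelled by the genus, and an edge for each curve of $C$, labelled by the exponent.

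We call $(A,Y)$ and $(A',Y')$ *opposite* if some $\varphi\in\operatorname{Mod}(S)$ satisfies $\varphi A'\varphi^{-1}=A^{-1}$ and $\varphi Y'=Y$. By the classification of surfaces, this holds if there is an isomorphism of graphs that preserves genera and the marked vertex and negates all exponents.

Let $\Pi$ be a sphere with three or four holes. Consider an $S$-bundle over $\Pi$ whose boundary monodromies are marked multitwists. Trivialize its pullback to the universal cover of $\Pi$. Each boundary line $\ell$ then carries a support $C_\ell$ and a marked component $Y_\ell$, equivariantly under the monodromy.

**Definition.** The bundle is a *panel* if the following hold.

* **(P1)** $i(\partial Y_\ell,\partial Y_{\ell'})>0$ whenever $\ell\ne\ell'$.
* **(P2)** Some monodromy-invariant multicurve $\gamma$ has zero intersection with every $C_\ell$ and cuts every $Y_\ell$.
* **(P3)** Every element of $\pi_1\Pi$ whose monodromy is a multitwist is peripheral.

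By (P2), $Y_\ell$ is not a pair of pants. The *mirror* of a panel is obtained by reversing the orientation of $\Pi$. This inverts the boundary monodromies and negates the signature.

A *pattern* is a finite set of panels whose boundary circles are grouped into opposite pairs, so that gluing the bases gives a connected closed surface $B$. A choice of $\varphi$ for each pair gives an $S$-bundle over $B$. By Novikov additivity its signature is the sum of the signatures of the panels, whatever the gluing maps.

Let $\mathcal T$ be the tree dual to the lifts of the gluing circles in the universal cover of $B$. Each edge $\varepsilon$ carries $C_\varepsilon$ and $Y_\varepsilon$, and each vertex $v$ carries a multicurve $\gamma_v$ from (P2). These data are equivariant under the monodromy $\rho:\pi_1B\to\operatorname{Mod}(S)$.

**Theorem 2.1.** *Take a pattern with any choice of gluing maps. By composing the gluing maps with classes supported in the marked components, one obtains infinitely many bundles such that:*

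* *(a) the monodromy is injective;*
* *(b) a curve with finite monodromy orbit has zero intersection with every $C_\varepsilon$ and cuts no $Y_\varepsilon$;*
* *(c) the total spaces are pairwise homotopy inequivalent, and no two monodromy groups have commensurable conjugates.*

*Proof.* A *domain* is a connected essential proper subsurface other than an annulus or a pair of pants. For multicurves $\mu,\nu$ cutting a domain $Y$, let $d_Y(\mu,\nu)$ be the diameter of the union of their projections to the curve graph of $Y$. It satisfies the triangle inequality. We use the following standard facts, which hold for a constant $M=M(S)$.

* **(F1)** If $i(\mu,\nu)=0$, then $d_Y(\mu,\nu)\le M$ [MM2, §2].
* **(F2)** If $i(\partial Y,\partial Z)>0$ and $\mu$ cuts both $Y$ and $Z$, then $\min\{d_Y(\mu,\partial Z),d_Z(\mu,\partial Y)\}\le M$ [Beh, Theorem 4.3].
* **(F3)** If $f$ is pseudo-Anosov on $Y$, then $d_Y(\mu,f^j\nu)\to\infty$ as $j\to\infty$ [MM1].
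* **(F4)** For fixed $\mu,\nu$, only finitely many domains satisfy $d_Y(\mu,\nu)>M$ [MM2, Lemma 6.2].

Write $\beta_\varepsilon=\partial Y_\varepsilon$ and $d_\varepsilon=d_{Y_\varepsilon}$.

*Step 1: choice of gluings.* Fix $\Lambda>5M$. For an edge $\varepsilon=vw$, the triple $(Y_\varepsilon,\gamma_v,\gamma_w)$ lies in the $\operatorname{Mod}(S)$-orbit of $(Y,\gamma,\varphi\gamma')$. Here $\varphi$ is the gluing map at the corresponding circle, and $\gamma,\gamma'$ belong to the panels on its two sides. So $d_\varepsilon(\gamma_v,\gamma_w)$ depends only on that one gluing map.

A class $f$ supported and pseudo-Anosov on $Y$ commutes with the boundary multitwist, so we may replace $\varphi$ by $f^j\varphi$. By (F3) we can arrange that $d_\varepsilon(\gamma_v,\gamma_w)\ge\Lambda$ for all edges.

If $\varepsilon'\ne\varepsilon$ share the vertex $v$, then $d_\varepsilon(\beta_{\varepsilon'},\gamma_v)\le M$ by (P1), (P2) and (F1). Hence three consecutive edges $\varepsilon',\varepsilon,\varepsilon''$ of a geodesic in $\mathcal T$ satisfy
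$$d_\varepsilon(\beta_{\varepsilon'},\beta_{\varepsilon''})\ge\Lambda-2M>3M. \tag{1}$$

*Step 2: propagation.* Let $\varepsilon_0,\varepsilon_1,\dots$ be a geodesic, and abbreviate the subscript $\varepsilon_j$ to $j$. Suppose that $\mu$ cuts $Y_0$ and $d_0(\mu,\beta_1)>M$. Then for all $j\ge1$,
$$i(\mu,\beta_j)>0,\qquad d_j(\mu,\beta_{j-1})\le M,\qquad d_j(\mu,\beta_{j+1})>2M. \tag{2}$$
For $j=1$ these follow in turn from (F1), (F2) and (1). The last inequality lets us repeat the argument.

By (1), we may take $\mu=\beta_{-1}$, where $\varepsilon_{-1}$ extends the geodesic backwards. Together with the case of adjacent edges, this shows that any two distinct edges satisfy
$$i(\beta_\varepsilon,\beta_{\varepsilon'})>0,\qquad d_\varepsilon(\beta_{\varepsilon'},\gamma_v)\le2M, \tag{3}$$
where $v$ is the endpoint of $\varepsilon$ nearer to $\varepsilon'$.

*Step 3: proof of (a) and (b).* The action of $\pi_1B$ on $\mathcal T$ is faithful, because its kernel is a cyclic normal subgroup. So each $x\ne1$ moves some edge $\varepsilon$. By (3), $\rho(x)\beta_\varepsilon$ intersects $\beta_\varepsilon$. This proves (a).

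A curve $\delta$ with finite orbit is fixed by a power of each boundary multitwist, so $i(\delta,C_\varepsilon)=0$ for all $\varepsilon$. If $\delta$ cut $Y_\varepsilon$, then (F1) would bound the left side of (1) by $2M$. This proves (b).

*Step 4: the supports of multitwists in $\Gamma=\rho(\pi_1B)$ are exactly the $C_\varepsilon$.* Let $\rho(x)$ be a multitwist. If $x$ fixes a vertex, then (P3) gives the claim.

Otherwise $x$ has an axis $(\varepsilon_j)_{j\in\mathbb Z}$. The class $\rho(x)$ fixes every curve of some pants decomposition, and one of these curves, $\delta$, cuts $Y_0$. By (1), after reversing the axis if necessary, $d_0(\delta,\beta_1)>M$. By (2), $d_j(\delta,\beta_{j+1})>2M$ for $j\ge1$. Since $\rho(x)\delta=\delta$, this holds for all $j\in\mathbb Z$.

Applying (2) in the reverse direction gives $d_j(\beta_0,\beta_{j+1})\le M$ for $j\le-2$. Thus $d_j(\delta,\beta_0)>M$ for all $j\le-2$. The domains $Y_j$ are distinct by (3), which contradicts (F4).

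*Step 5: proof of (c).* Consider the domains $Z$ that are complementary components of the support of a multitwist in $\Gamma$. To each such $Z$, assign the diameter of the union of the projections to $Z$ of all supports of multitwists in $\Gamma$. This diameter may be infinite. By Step 4 there are finitely many $\Gamma$-orbits of such $Z$, so only finitely many values occur. Let $\Delta(\Gamma)$ be the largest finite value.

For $Z=Y_\varepsilon$ the value is finite by (3) and (F1), and it is at least $\Lambda-2M$ by (1). So $\Delta(\Gamma)\ge\Lambda-2M$. The number $\Delta(\Gamma)$ is unchanged by passing to a finite index subgroup and by conjugation in the extended mapping class group. Letting $\Lambda\to\infty$ gives a sequence of bundles with distinct values of $\Delta$.

An isomorphism between the fundamental groups of two total spaces that preserves the fiber subgroups conjugates the monodromy groups in $\operatorname{Out}(\pi_1S)$, the extended mapping class group. By Johnson's theorem [Jo], a group has only finitely many normal subgroups such that both the subgroup and the quotient are closed orientable surface groups of genus at least two. So each isomorphism class of fundamental group occurs only finitely often in our sequence. A subsequence satisfies (c). ∎

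## 3. Three relations

A *block* is a relation $A_1\cdots A_u=1$ in $\operatorname{Mod}(R)$, where $R$ is a compact connected surface with boundary and $u\in\{3,4\}$. Each *column* $A_i$ is a product of powers of twists about disjoint curves, which may be parallel to the boundary.

A block determines an achiral Lefschetz fibration $W^\circ\to S^2$ with fiber $R$ and boundary $\partial R\times S^2$. Let $\deg$ denote the sum of the exponents, and put
$$\lambda=\tfrac14\Big(\sigma(W^\circ)+\sum_i\deg A_i\Big).$$

### The fibrations

We obtain blocks from three holomorphic Lefschetz fibrations $W\to\mathbb P^1$ with disjoint sections. The *weight* of a section is minus its self-intersection. We record each singular fiber by listing the sections that meet each of its components.

**The fibration $L$.** In $\mathbb P^1_t\times\mathbb P^1_z$ take the sections $z=0,1,\infty,t$, and blow up their three intersection points. Call the sections $a,b,c,d$. Each has weight $1$. The singular fibers are
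$$ab|cd,\qquad ac|bd,\qquad ad|bc.$$
There are $3$ nodes and $\sigma(W)=-3$. The monodromy is the lantern relation.

**The fibration $K$.** Take the sections $z=0,\infty,1,-1,t,-t$, called $a,b,p,q,r,s$ in this order. Blow up their six intersection points, two of which are triple points. Then $a,b$ have weight $1$ and $p,q,r,s$ have weight $2$. The fibers over $t=0,\infty,1,-1$ are the chains
$$ars|bpq,\qquad apq|brs,\qquad pr|ab|qs,\qquad qr|ab|ps. \tag{4}$$
There are $6$ nodes and $\sigma(W)=-6$.

**The fibration $E$.** On $\mathbb P^1\times\mathbb P^1$ take the pencil $x^2+y^2=t(1+x^2y^2)$. Its base points, numbered $1,\dots,8$, are
$$(1,i),\ (1,-i),\ (-1,-i),\ (-1,i),\ (i,1),\ (-i,1),\ (-i,-1),\ (i,-1).$$
Blowing them up gives an elliptic fibration with sections $e_1,\dots,e_8$ of weight $1$. The fibers over $t=1,-1,\infty,0$ are the zero sets of $(x^2-1)(y^2-1)$, $(x^2+1)(y^2+1)$, $1+x^2y^2$ and $x^2+y^2$. They are cycles of spheres, listed here in cyclic order:
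$$12|56|34|78,\qquad 14|58|23|67,\qquad 1357|2468,\qquad 1368|2457. \tag{5}$$
They contain $12=\chi(W)$ nodes, so there are no other singular fibers. Also $\sigma(W)=-8$. This is one of Beauville's fibrations [Bea]; compare the holed torus relations of [KO].

We may forget some of the sections of $E$. If a component is left with no section, then the two vanishing cycles bounding it become parallel, and their exponents add.

### From fibrations to blocks

Let $R$ be the fiber with a disk removed around each section. We name its boundary curves after the sections. Choose disjoint disks $D_1,\dots,D_u$ around the critical values, in any order. Unless stated otherwise we use the orders above.

For each section $j$, of weight $w_j$, choose integers $m_{ij}$ with
$$\sum_i m_{ij}=-w_j. \tag{6}$$
Blow up $|m_{ij}|$ points of that section lying in regular fibers over $D_i$. Use ordinary blow-ups if $m_{ij}>0$ and orientation-reversed ones if $m_{ij}<0$.

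An ordinary blow-up adds a right twist about the boundary curve $j$, and it lowers both $\sigma$ and the square of the section by one. A reversed blow-up does the opposite. By (6), all sections now have square zero. Removing their neighborhoods gives a block with columns
$$A_i=M_i\prod_jT_j^{m_{ij}},$$
where $M_i$ is the product of the right twists about the vanishing cycles of the $i$th singular fiber of $W$. We call $\sum_jm_{ij}\,j$ the *boundary word* of column $i$. From now on, "vanishing cycle" refers only to the curves of the $M_i$ and their images under the monodromy.

The blow-ups do not change $\sigma+\deg$. Hence $4\lambda=\sigma(W)+\#\{\text{nodes}\}$, and
$$\lambda(E)=1,\qquad\lambda(K)=\lambda(L)=0 \tag{7}$$
for all choices of boundary words. Passing to the mirror negates $\lambda$.

Let $\Pi$ be the complement of the disks $D_i$. For a boundary line $\ell$ of its universal cover, let $\nu_\ell\subset R$ be the corresponding multicurve of vanishing cycles.

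**Lemma 3.1.**

* *(a) If $\ell\ne\ell'$, then $i(\nu_\ell,\nu_{\ell'})>0$. For $E$ and $L$, every curve of $\nu_\ell$ intersects every curve of $\nu_{\ell'}$.*
* *(b) A nontrivial nonperipheral element of $\pi_1\Pi$ acts as a pseudo-Anosov class on $R$ for $K$ and $L$. For $E$ it acts hyperbolically on the homology of the torus.*
* *(c) For $K$, and for $E$ with all eight sections, the vanishing cycles fill $R$.*

*Proof.* The family $L$ is the universal four-punctured sphere. Its monodromy identifies $\pi_1\Pi$ with the pure mapping class group, which is the level two congruence subgroup of $\mathrm{PSL}_2(\mathbb Z)$. Boundary lines correspond bijectively to curves, and hyperbolic elements are pseudo-Anosov. Distinct curves on this surface intersect. This gives (a) and (b) for $L$.

The map $(t,z)\mapsto(t^2,z^2)$ sends $K$ to $L$. It is an unbranched double cover on the punctured bases and on the punctured fibers. By (4), $\nu_\ell$ is the full preimage of the corresponding curve of $L$. Full preimages of intersecting curves intersect, and lifts of pseudo-Anosov classes are pseudo-Anosov. This gives (a) and (b) for $K$. It also gives (c), because a curve disjoint from all vanishing cycles is fixed by the monodromy.

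The fiber of $E$ is a double cover of the $x$-line branched at $\pm t^{1/2}$ and $\pm t^{-1/2}$. These points have cross-ratio $\big(\frac{1-t}{1+t}\big)^2$. This function is an unbranched double cover
$$\mathbb P^1\setminus\{0,\infty,\pm1\}\longrightarrow\mathbb P^1\setminus\{0,1,\infty\}.$$
So the period map identifies the universal cover of the base with the upper half-plane. The action on the homology of the torus is therefore the uniformizing representation of $\pi_1\Pi$ in $\mathrm{PSL}_2(\mathbb Z)$. Distinct boundary lines give distinct cusps, hence vanishing cycles of distinct slopes. This gives (a) and (b), whichever sections are retained.

For (c), suppose a nonperipheral curve of $R$ is disjoint from all vanishing cycles. By (a) it is null-homologous in the torus, so it bounds a disk there containing at least two sections. These sections lie in a single part of each of the first two partitions in (5). No two sections do so. ∎

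## 4. Panels and their signatures

An *assembly* is a disjoint embedding in $S$ of blocks with the same number of columns, such that all boundary curves are essential. Multiplying corresponding columns gives a relation $A_1\cdots A_u=1$ in $\operatorname{Mod}(S)$, and hence a bundle over $\Pi$. We write $a\sim p$ when the boundary curves $a$ and $p$ are joined by an annulus.

**Lemma 4.1.** *If all panels of a pattern are assemblies, then its signature is $4\sum\lambda$, summed over all blocks of all panels.*

*Proof.* Let $X_\Pi$ be one of the panels. Fill its $i$th boundary with the achiral Lefschetz fibration $D(A_i)$ over a disk given by the twists of column $i$. The resulting closed manifold is the union of the manifolds $W^\circ$ of the blocks and the product of $S^2$ with the rest of $S$. By Novikov additivity,
$$\sigma(X_\Pi)=4\sum\lambda-\sum_i\tau(A_i),\qquad\text{where }\ \tau(A)=\sigma(D(A))+\deg A.$$

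Deleting a cancelling pair $T_\delta T_\delta^{-1}$ does not change $\tau$. Indeed, the part lying over a subdisk containing these two critical values has an orientation-reversing diffeomorphism. So it has signature zero, as does the product that replaces it.

Thus $\tau(A)$ depends only on the conjugacy class of the multitwist $A$. Reflecting the disk shows that $\tau(A^{-1})=-\tau(A)$. The terms $\tau(A_i)$ therefore cancel in pairs when we sum over the pattern. ∎

**Lemma 4.2.** *Let $R\subset S$ be an essential copy of the surface of $E$, $K$ or $L$. Let $(A_i,Y_i)$ be marked multitwists with $A_1\cdots A_u=1$, where $A_i$ is $M_i$ times twists about curves that can be isotoped off $R$. Suppose that, for each $i$:*

* *$\partial R$ cuts $Y_i$;*
* *$\partial Y_i$ contains all curves of $M_i$, or, in the case of $E$, at least one of them.*

*Then the resulting bundle is a panel.*

*Proof.* Lemma 3.1(a) gives (P1), and $\gamma=\partial R$ gives (P2). By Lemma 3.1(b), a nontrivial nonperipheral element has either a pseudo-Anosov component or an eigenvalue on $H_1(S)$ off the unit circle. So it is not a multitwist, which gives (P3). ∎

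**Lemma 4.3 (adding a handle).** *Suppose a gluing circle of a pattern carries $(A,Y)$, where some curve $x\subset\partial Y$ has exponent $\pm1$. Then two panels can be inserted at this circle so that the base genus increases by one and the signature is unchanged. This can be repeated.*

*Proof.* Viewing the circle from the other side if necessary, assume that the exponent is $1$. Since $Y$ is not a pair of pants, the support of $A$ extends to a pants decomposition in which $x$ borders two distinct pairs of pants. They form a four-holed sphere $R$, and some boundary curve $\alpha$ of $R$ cuts $Y$. Let $\alpha'$ be a boundary curve of $R$ not isotopic to $\alpha$.

Write $A=T_xm$. Let $T_xT_yT_z=T_\partial$ be the lantern relation in $R$, where $T_\partial$ is the product of the four boundary twists. Factor $m^{-1}T_\partial^{-1}=m_2m_3$, where $m_2$ is a power of $T_\alpha$ and $m_3$ does not involve $T_\alpha$. Then
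$$A\cdot(T_ym_2)\cdot(T_zm_3)=1.$$
For the second factor mark the component containing $\alpha'$, and for the third mark the component containing $\alpha$. These border $y$ and $z$ respectively. By Lemma 4.2 we have a panel.

Glue this panel to its mirror along their second and third boundary circles. The result has signature zero, and its base is a two-holed torus. Its boundaries carry $(A,Y)$ and $(A^{-1},Y)$, so it can be inserted at the given circle. ∎

We also use connected sums. Given two assemblies, choose a point $*$ outside the blocks in each fiber, and form the connected sum of the fibers at these points. We denote the resulting assembly by $\oplus$. In our uses $*$ never lies between parallel twisting curves of one column, and it always lies in the marked component. So the graph of a column of the sum is the wedge of the two graphs at their marked vertices, whose genera add. Summing with a surface that contains no blocks increases the fiber genus. We call this *padding*.

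## 5. Fiber genus at least seven

### The panels $V_k$

Let $k\ge1$. Take copies $E^j$ and $K^j$ of the eight-holed torus and the six-holed sphere, for $j\in\mathbb Z/k$. Use the following boundary words, which satisfy (6).

| | column 1 | column 2 | column 3 | column 4 |
|---|---|---|---|---|
| $E^j$ | $-e_4$ | $-e_2$ | $-e_1-e_3-e_6-e_8$ | $-e_5-e_7$ |
| $K^j$ | $-p-q-r-s$ | $-p-q-r-s$ | $0$ | $-a-b$ |

Join the boundary curves by
$$e_2^j\sim e_4^j,\quad e_5^j\sim r^j,\quad e_6^j\sim p^j,\quad e_7^j\sim s^j,\quad e_8^j\sim q^j,\quad e_1^j\sim a^{j+1},\quad e_3^j\sim b^{j+1}.$$
The result is a connected closed surface of Euler characteristic $-12k$, so its genus is $6k+1$. Call this assembly $V_k$. By (7) it has $\sum\lambda=k$. Put $*$ in the annulus between $e_2^0$ and $e_4^0$, and in each column mark the component containing $*$.

**Proposition 5.1.** *$V_k$ is a panel. Columns 1 and 2 are opposite, and columns 3 and 4 are opposite.*

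*Proof.* In each column the vanishing cycles have exponent $+1$, and the other curves of the support have exponent $-1$. We read the graphs from (4) and (5).

The complementary components for columns 1 and 2 are as follows. All are planar.

| | $P_j$ | $Q_j$ | $P'_j$ | $Q'_j$ |
|---|---|---|---|---|
| column 1 | $(12)^j\cup(ars)^{j+1}$ | $(34)^j\cup(bpq)^{j+1}$ | $(56)^j$ | $(78)^j$ |
| column 2 | $(14)^j\cup(apq)^{j+1}$ | $(23)^j\cup(brs)^{j+1}$ | $(58)^j$ | $(67)^j$ |

In both columns the marked vertex is $P_0$, and the edges are:

* one positive and one negative edge from $P_j$ to $Q_j$;
* a positive edge from each of $P_j,Q_j$ to each of $P'_j,Q'_j$;
* a negative edge from each of $P_j,Q_j$ to each of $P'_{j+1},Q'_{j+1}$.

The map
$$P_j\mapsto P_{-j},\quad Q_j\mapsto Q_{-j},\quad P'_j\mapsto P'_{1-j},\quad Q'_j\mapsto Q'_{1-j}$$
fixes $P_0$ and extends to a graph isomorphism that reverses all signs. So columns 1 and 2 are opposite.

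The components for columns 3 and 4 are as follows.

| | $F_j$ | $G_j$ | $H_j$ |
|---|---|---|---|
| column 3 | $(1357)^j\cup(pr)^j\cup(qs)^j$ | $(2468)^j$ | $(ab)^j$ |
| column 4 | $(1368)^j\cup(qr)^j\cup(ps)^j$ | $(2457)^j$ | $(ab)^j$ |

Here $G_j$ has genus one, because $e_2^j\sim e_4^j$, while $F_j$ and $H_j$ are planar. In both columns the marked vertex is $G_0$, and the edges are:

* two positive and two negative edges from $F_j$ to $G_j$;
* two positive edges from $F_j$ to $H_j$;
* two negative edges from $F_j$ to $H_{j+1}$.

The map $F_j\mapsto F_{-j}$, $G_j\mapsto G_{-j}$, $H_j\mapsto H_{1-j}$ fixes $G_0$ and extends to a sign-reversing isomorphism. So columns 3 and 4 are opposite.

Finally, $e_1^0$ cuts $P_0$ and $e_2^0$ cuts $G_0$. Both components border vanishing cycles of $E^0$. So Lemma 4.2 applies with $R=E^0$. ∎

Let $A_1,\dots,A_4$ be the columns of $V_1$. Let $O$ be the block $A_1A_1^{-1}A_3A_3^{-1}=1$ on the complement of a disk about $*$ in $\Sigma_7$. Its twists cancel in pairs, so $\lambda(O)=0$. By Proposition 5.1, its four columns have the same marked graphs as those of $V_1$.

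Therefore $V_k\oplus V_1$ and $V_k\oplus O$ have the same marked graphs. Both are panels of fiber genus $6k+8$, by Lemma 4.2 applied to the block $E^0$ of $V_k$. They have $\sum\lambda=k+1$ and $\sum\lambda=k$ respectively.

### The patterns

Take $m$ of these panels, all with the same marked graphs, and arrange them cyclically. Glue boundary 2 of each panel to boundary 1 of the next. Glue boundaries 3 and 4 of each panel to each other. We call this pattern a *necklace*. Its base has genus $m+1$.

Let $g\ge7$, $n\ge1$ and $m=h-1$ satisfy the hypotheses of Theorem A. We choose a pattern as follows, padding all panels to genus $g$.

* If $h=2$ and $g\ge6n+1$, use the necklace consisting of one $V_n$.
* If $n\le m$, use a necklace of $n$ copies of $V_1$. Then apply Lemma 4.3 a total of $m-n$ times at a circle joining boundaries 1 and 2.
* If $m<n\le\theta_gm$, write $n=km+l$ with $k\ge1$ and $1\le l\le m$. Then $k+1\le\theta_g$, so $6k+8\le g$. Use a necklace of $l$ copies of $V_k\oplus V_1$ and $m-l$ copies of $V_k\oplus O$.

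In each case the base has genus $h$, and the signature is $4n$ by Lemmas 4.1 and 4.3.

**Lemma 5.2.** *For these patterns, the initial gluing maps can be chosen so that no bundle given by Theorem 2.1 has a curve with finite monodromy orbit.*

*Proof.* The pattern contains a possibly padded panel $V_k$ or $V_k\oplus V_1$ whose boundaries 3 and 4 are glued to each other. At this circle, each unmarked genus one component contains a curve $e_2^j$ coming from each of the two sides. Compose the gluing map with classes supported in these components so that the two curves intersect in each of them. The modifications in Theorem 2.1 do not affect this.

Suppose $\delta$ has finite orbit, and let $v$ be any vertex of $\mathcal T$ lying over this panel. By Theorem 2.1(b) and Lemma 3.1(c), $\delta$ can be isotoped off all blocks of $v$. The same holds at the neighbors of $v$ across boundaries 3 and 4, since they lie over the same panel.

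The complement of the blocks of $v$ consists of annuli and the piece containing $*$. Every curve in that piece, including its boundary curves, cuts the marked component of column 3. By Theorem 2.1(b), $\delta$ is therefore the core of one of the other annuli.

If $\delta$ is a curve $e_2^j$, then by our choice of gluing it crosses the boundary of a block of a neighbor. This is a contradiction.

Otherwise $\delta$ has exponent $-1$ in column 3 or column 4. The gluing identifies it with a curve of exponent $+1$ of a neighbor, that is, with a vanishing cycle. A vanishing cycle cannot be isotoped off its block, so this is again a contradiction. ∎

## 6. Small fiber genus and signature zero

All columns constructed in this section have nonseparating support. The marked component is then the whole complement, and the graph is determined by the multiset of exponents, which we call the *type*. Two columns are opposite exactly when their types are negatives of each other. Write
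$$[j]=(1,-1,j)\quad(j\ne0),\qquad [0]=(1,-1),$$
so that $[j]$ is opposite to $[-j]$. Write $\langle j,l\rangle$ for the type with $j$ entries $1$ and $l$ entries $-1$.

A *hub* is a connected planar surface attached along the indicated boundary curves. We use the following embeddings, where a subscript gives the fiber genus.

* $E_5$: keep all sections of $E$, and join $e_1\sim e_5$, $e_2\sim e_8$, $e_3\sim e_6$, $e_4\sim e_7$.
* $E_4$: keep only $e_1,e_2,e_5,e_8$, and attach a hub to them.
* $E_3$: keep only $e_1,e_2,e_5$, and attach a hub to them.
* $K_5$: attach a hub to all six boundary curves of $K$.
* $K_4$: join $a\sim p$, and attach a hub to $b,q,r,s$.
* $K_3$: join $a\sim p$, $b\sim q$, $r\sim s$.
* $L_3$ and $L_3'$: attach a hub to all four boundary curves of $L$.

| | Boundary words, in column order | Types, in column order |
|---|---|---|
| $E_5$ | $-e_3;\ \ -e_1;\ \ -e_2-e_4-e_5;\ \ -e_6-e_7-e_8$ | $\langle4,1\rangle,\ \langle4,1\rangle,\ \langle2,3\rangle,\ \langle2,3\rangle$ |
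| $K_5$ | $-a-b-p-r;\ \ -a-b-q-s;\ \ a-r-s;\ \ b-p-q$ | $\langle1,4\rangle,\ \langle1,4\rangle,\ \langle3,2\rangle,\ \langle3,2\rangle$ |
| $E_4$ | $-e_1;\ \ -e_5;\ \ -e_2;\ \ -e_8$ | $(2,1,1,-1),\ (2,1,1,-1),\ [1],\ [1]$ |
| $K_4$ | $-b-q;\ \ -a-2r-s;\ \ -p-s;\ \ -p-q$ | $[-1],\ (-2,-1,-1,1),\ \langle2,2\rangle,\ \langle2,2\rangle$ |
| $E_3$ | $-e_1;\ \ 0;\ \ -e_5;\ \ -e_2$ | $[3],\ (1,1,2),\ [1],\ [1]$ |
| $K_3$ | $-b-2q-r;\ \ -a-2p-r;\ \ -s;\ \ -s$ | $[-3],\ [-3],\ [1],\ [1]$ |
| $L_3$ | $-a-c;\ \ -b;\ \ -d$ | $[-1],\ [0],\ [0]$ |
| $L'_3$ | $a+2c;\ \ -2a-b;\ \ -3c-d$ | $(1,1,2),\ [-2],\ [-3]$ |

Each row satisfies (6). The supports are nonseparating for the following reasons.

* In the rows with a hub, every nonempty part of every partition contains an untwisted boundary curve leading to the hub, with one exception. In column 1 of $K_4$, the part $bpq$ is instead joined to $ars$ by the untwisted annulus $a\sim p$.
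* In columns 1 and 2 of $E_5$, the four annuli join the four parts in a cycle, and only one annulus is twisted. In column 3 the two parts are joined by the untwisted annulus $e_3\sim e_6$, and in column 4 by $e_1\sim e_5$.
* In $K_3$, the parts are joined by $a\sim p$ in column 1, by $b\sim q$ in column 2, and by both of these in columns 3 and 4.

In each column some boundary curve of the block is not in the support. So all of these assemblies are panels, by Lemma 4.2.

We need one more panel of fiber genus 3. Take $L$ with boundary words $-3a-b-c-d$; $a$; $a$. Take also a mirror lantern with partitions $a'c'|b'd'$, $a'd'|b'c'$, $a'b'|c'd'$ and boundary words $a'+b'+c'+d'$; $0$; $0$. Join $a\sim a'$, $b\sim b'$, $c\sim c'$, $d\sim d'$, and call the assembly $N$.

After cancellation, the boundary words of $N$ are $-2a$; $a$; $a$. In each column the two partitions differ, so the annuli join the four pairs of pants in a cycle. Only the annulus $a\sim a'$ is twisted. Thus $N$ is a panel with nonseparating supports and types $[-2],[1],[1]$.

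We now form three patterns.

* **Fiber genus 5.** Glue $E_5$ to $K_5$ column by column. The base has genus $3$. Padding gives the same pattern in fiber genus $6$.
* **Fiber genus 4.** Take $E_4$ and two copies of $K_4$. Glue the last two boundaries of each $K_4$ to each other, and glue the first two to $E_4$. The base has genus $4$.
* **Fiber genus 3.** Take $E_3$, $K_3$, $N$, six copies of $L_3$, and the mirror of $L_3'$, which has types $(-1,-1,-2),[2],[3]$. Glue $(1,1,2)$ to $(-1,-1,-2)$, the two boundaries $[3]$ to $K_3$, and $[2]$ to $N$. Glue the six boundaries $[1]$ to the six copies of $L_3$. Finally, glue the two boundaries $[0]$ of each $L_3$ to each other. The base has Euler characteristic $-(2+2+1+6+1)=-12$, so its genus is $7$.

Each pattern is connected and contains exactly one block $E$. So each has signature $4$, by Lemma 4.1 and (7). In each case the base genus is $1+1/\theta_g$.

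Let $3\le g\le6$ and $1\le n\le\theta_g(h-1)$. The graph recording how the panels are glued contains a cycle, so it has a connected $n$-fold cover. This cover gives a pattern of signature $4n$ and base genus $1+n/\theta_g\le h$. Lemma 4.3 raises the base genus to $h$.

For $n=0$ and any $g\ge3$, pad $L_3$ to genus $g$ and glue it to its mirror. This pattern has base genus $2$ and signature zero. Lemma 4.3 then gives every $h\ge2$.

**Lemma 6.1.** *For the patterns of this section, no bundle given by Theorem 2.1 has a curve with finite monodromy orbit.*

*Proof.* Each pattern contains a possibly padded panel $E_3$, $E_4$, $E_5$ or $L_3$. At such a panel, $Y_\ell=S\setminus C_\ell$ for every $\ell$. By Theorem 2.1(b), a curve with finite orbit must belong to every $C_\ell$.

Such a curve is not a vanishing cycle, by Lemma 3.1(a). It is not a boundary curve of the block either, since in these four panels every boundary curve is missing from the support of some column. ∎

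## 7. Proof of Theorem A

Reversing the orientation of the base negates the signature, so we may assume that $n\ge0$. Sections 5 and 6 give a pattern with fiber genus $g$, base genus $h$ and signature $4n$. Theorem 2.1 gives infinitely many bundles with injective monodromy that satisfy property 3.

By Lemmas 5.2 and 6.1, their monodromy groups preserve no multicurve. An infinite subgroup of $\operatorname{Mod}(S)$ that preserves no multicurve contains a pseudo-Anosov class [Iv, Corollary 7.14]. This proves property 1.

For property 2, let $X'\to X$ be a connected finite cover. It fibers over a finite cover of the base, with connected fiber $S'$ covering $S$. The monodromy of such a bundle is injective exactly when the fiber subgroup has trivial centralizer.

Suppose $y\in\pi_1X'$ centralizes $\pi_1S'$. Conjugation by $y$ is an automorphism of $\pi_1S$ that fixes a finite index subgroup pointwise. Roots in $\pi_1S$ are unique, so this automorphism is the identity. Since $X$ has injective monodromy, $y=1$. Thus $X'$ has injective monodromy.

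Moreover, a power of a pseudo-Anosov monodromy of $X$ lifts to a pseudo-Anosov monodromy of $X'$. So the monodromy of $X'$ has trivial kernel and fixes no curve. By the criteria of [BM] recalled in Section 1, $X'$ is indecomposable. ∎

Corollary B is the case $n=1$, $h\in\{2,3\}$.
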